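\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hm}{\hat m}

\begin{document}

\title{Asymptotically Minkowski perfect-fluid models and the threshold
$\alpha=\frac15$ without self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-similar spherically symmetric perfect-fluid models with $p=\alpha\mu$
include `asymptotically Minkowski' solutions only when $\alpha>\frac15$. Our aim
is to establish what this threshold and these solutions mean in the full
spherically symmetric Einstein--Euler system. First, we prove that for
$\alpha\le\frac15$ the Bondi mass is constant. No smallness or fall-off rate is
assumed, and shocks are allowed. Second, for $\frac15<\alpha<1$ we turn null
infinity into a regular surface of the evolution equations. This yields an open
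set of radiating, asymptotically Vaidya solutions, parametrized by two free
functions. It also yields smooth asymptotically flat data that radiate all but
an arbitrarily small part of their mass. Thus a perfect fluid can carry energy
to null infinity if and only if $\alpha>\frac15$. Third, we identify the
asymptotically Minkowski solutions of class A as those with constant data at
infinity. Their exterior regions are nonlinearly stable in spherical symmetry,
up to both null infinity and the Cauchy horizon, but they are not attractors.
\end{abstract}

\section{Introduction}

The spherically symmetric self-similar solutions for a perfect fluid with
$p=\alpha\mu$ were classified by Carr \& Coley (\cite{CC}; CC) and by Goliath,
Nilsson \& Uggla (\cite{GNU}; GNU). Carr et al.\ (\cite{CCGNU}; CCGNU) joined the
two descriptions in a single state space and described two families of
asymptotically Minkowski solutions, both confined to $\alpha>\frac15$. The
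two-parameter family, class A, contains the explosive solutions of Ori \& Piran
\cite{OP}. Numerically, it also contains the critical solution of gravitational
collapse \cite{EC} when $\alpha\gtrsim0.28$ \cite{letter}. CCGNU closed by asking
about the role of the self-similar solutions among all spherically symmetric
ones. We answer this question for class A and for the threshold
$\alpha=\frac15$.

The closest later work is that of Carr \& Gundlach \cite{CG}. They gave conformal
diagrams for the self-similar solutions, and observed that in class A the fluid
approaches the speed of light and leaves flat data on an outgoing null cone.
Clark \& Pimentel \cite{CP} have studied the critical solution numerically and
in an expansion in the inverse dimension. These descriptions of class A assume
exact self-similarity. Rigorous work on collapse includes the naked
singularities of Guo, Had\v zi\'c \& Jang \cite{GHJ}, which have small $\alpha$.
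For a radiation fluid in flat space, the growth of the Lorentz factor that
appears below is the fireball law of Piran, Shemi \& Narayan \cite{PSN}. Fluids
whose velocity becomes null at infinity have also been treated rigorously in
cosmology, where the relevant threshold is $\alpha=\frac13$ \cite{tilt}. We know
of no earlier theorem that decides when a self-gravitating perfect fluid can lose
Bondi mass, or that gives the nonlinear stability of class A.

In section \ref{sec:geo} we introduce the variables and relate them to those of
CCGNU. Section \ref{sec:sol} contains the results and their proofs: conservation
of the Bondi mass for $\alpha\le\frac15$ (Theorem \ref{th:soft}), the radiating
solutions for $\alpha>\frac15$ (Theorem \ref{th:wedge}), the place of class A among
them (Theorem \ref{th:A}), and radiation from regular Cauchy data (Theorem
\ref{th:cauchy}). The dependence on $\alpha$ is summarized in section
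\ref{sec:eos}, and section \ref{sec:conc} discusses what remains open. The
equations are derived in appendix \ref{app}, which also proves two technical
lemmas.

\section{Geometric structures}\label{sec:geo}

We use geometrized units and signature $(-+++)$, and assume $0<\alpha<1$. Put
\begin{equation}
 c=\sqrt\alpha,\qquad a=\frac{2\alpha}{1-\alpha},\qquad\text{so that}\qquad
 2a-1=\frac{5\alpha-1}{1-\alpha}.
\end{equation}
The letter $C$ denotes positive constants, which may change from line to line.

\subsection{The Bondi approach}

Let $r$ be the area radius (called $R$ by CCGNU) and let $u$ label the outgoing
null cones. The line element is
\begin{equation}
 ds^2=-e^{2\beta}f\,du^2-2e^\beta du\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m}{r}.
\end{equation}
The null vectors $\ell=\partial_r$ and
$n=e^{-\beta}\partial_u-\frac12f\partial_r$ satisfy $g(\ell,n)=-1$. The fluid
velocity $U$ and its unit radial normal $N$ are
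\begin{equation}
 U=\tfrac12e^\phi\ell+e^{-\phi}n,\qquad N=\tfrac12e^\phi\ell-e^{-\phi}n .
\end{equation}
In flat space $\phi$ is the rapidity. With $y=e^{-2\phi}$ and $P=r^2\mu$,
Einstein's equations give
\begin{align}
 \beta_r&=4\pi(1+\alpha)Py/r,\label{E1}\\
 m_r&=2\pi P\,[(1-\alpha)+(1+\alpha)fy],\label{E2}\\
 m_u&=-\pi(1+\alpha)e^\beta P\,(y^{-1}-f^2y).\label{E3}
\end{align}
The Bondi mass is $M(u)=\lim_{r\to\infty}m(u,r)$.

\subsection{Shocks and entropy}\label{sec:entropy}

Smooth flows may develop shocks, so a general statement should cover weak
solutions. Fix $b$ with $\alpha<b<c$ and define
\begin{equation}\label{exps}
 k=\frac{b(1-\alpha)}{\alpha-b^2},\qquad
 \lambda=\frac{\alpha(1-b^2)}{(1+\alpha)(\alpha-b^2)},\qquad
 \sigma=\frac{2\alpha(1-b)}{\alpha-b^2}.
\end{equation}
Both $k$ and $\lambda$ exceed 1. Let $F=e^{k\phi}\mu^\lambda$. Multiplied by
$e^\beta$, the $u$ and $r$ components of the current $r^\sigma F(U+bN)$ are
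\begin{equation}
 \eta=(1-b)r^\sigma Fe^{-\phi},\qquad
 q=\tfrac12e^\beta r^\sigma F\,[(1+b)e^\phi-(1-b)fe^{-\phi}].
\end{equation}
This current is a convex entropy in the sense of Lax \cite{Lax}; the entropies of
this fluid in flat space are studied in \cite{LY}. We show in appendix
\ref{app:entropy} that
\begin{equation}\label{entropy}
 \partial_u\eta+\partial_rq\le Q\eta,\qquad
 Q=e^\beta\left[\frac{\sigma bf}{(1-b)r}-\frac{km}{r^2}
 -\frac{4\pi k(\alpha+b)}{1-b}\,r\mu\right]
\end{equation}
holds with equality for $C^1$ solutions, and holds in the sense of distributions
for piecewise $C^1$ solutions with admissible shocks.

We call a weak solution on a slab $[u_0,u_1]\times[r_0,\infty)$ an
\emph{entropy solution} if it has the following properties. The functions $m$ and
$\beta$ are locally Lipschitz, and $\phi$ and $\mu\ge0$ are bounded on compact
sets. Equations (\ref{E1})--(\ref{E3}) hold almost everywhere. Inequality
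(\ref{entropy}) holds for at least one $b\in(\alpha,c)$.

The reason for taking $b>\alpha$ is that the current then moves outwards faster
than the mass. Indeed, (\ref{E2}) and (\ref{E3}) give
\begin{equation}\label{faster}
 \eta m_u+qm_r=2\pi e^\beta r^\sigma FP\,
 [(b-\alpha)e^\phi+(b+\alpha)fe^{-\phi}]\ge0\qquad\text{if }f\ge0 .
\end{equation}
A related property, the growth of $m$ along outgoing sound rays, is used for a
different purpose in \cite{visible}.

\subsection{The regularized approach}\label{sec:reg}

Suppose now that $\alpha>\frac15$ and $\mu>0$. For $u<0$ define
\begin{equation}
 \tau=\ln|u|,\qquad x=\frac{|u|}{r},\qquad s=\frac{x^{2a-1}}{2a-1},\qquad
 X=xe^\beta,
\end{equation}
and introduce the dimensionless variables
\begin{equation}\label{vars}
 Y=x^{-2a}y,\qquad D=x^{-2a}P,\qquad \hm=\frac{m}{|u|},\qquad
 w_\pm=-\frac12\ln Y\pm\frac{c}{1+\alpha}\ln D .
\end{equation}
As shown in appendix \ref{app:reg}, the equations for $Z=(w_+,w_-,\hm,\beta)$ are
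\begin{align}
 \partial_sw_\pm+v_\pm\partial_\tau w_\pm&=v_\pm(a_\pm-XS_\pm),\label{R1}\\
 \partial_s\hm&=-2\pi D\,[(1-\alpha)+(1+\alpha)fy],\label{R2}\\
 \partial_s\beta&=-4\pi(1+\alpha)x^{2a+1}DY.\label{R3}
\end{align}
Here $f=1-2x\hm$ and
\begin{gather}
 v_\pm=\frac{2\kappa_\pm e^{-\beta}Y}{1+\kappa_\pm\zeta},\qquad
 \zeta=(2-fX)e^{-\beta}Yx^{2a-1},\qquad \kappa_\pm=\frac{1\mp c}{1\pm c},
 \label{vzeta}\\
 a_\pm=\frac{a(1\mp c)^2}{1+\alpha},\qquad
 S_\pm=af-\frac mr-\frac{4\pi(\alpha\pm c)}{1\mp c}P .\label{Spm}
\end{gather}
Equation (\ref{E3}) becomes the constraint
\begin{equation}\label{con}
 \partial_\tau\hm+\hm=\pi(1+\alpha)e^\beta\frac DY(1-f^2y^2)
 +2\pi x^{2a-1}D\,[(1-\alpha)+(1+\alpha)fy].
\end{equation}
If it holds for one value of $s$, including $s=0$, then it holds for all $s$.

Only non-negative powers of $x$ occur in these equations. They therefore form a
diagonal hyperbolic system whose coefficients, with all their $Z$-derivatives,
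are continuous at $s=0$. \emph{Null infinity is a non-characteristic surface at
finite $s$.} Placing infinity at a finite location is the idea of the conformal
method \cite{conformal}, but we do not use conformal invariance of the fluid,
which holds only for $\alpha=\frac13$.

\subsection{Comparison with the homothetic approach}\label{sec:comp}

Solutions independent of $\tau$ are self-similar, with homothetic vector
\begin{equation}\label{xi}
 \xi=u\partial_u+r\partial_r=r\,[(1-\tfrac12fX)\ell-Xn],\qquad
 g(\xi,\xi)=r^2X(2-fX).
\end{equation}
For any solution, the surfaces of constant $x$ are spacelike where $fX<2$. Their
velocity relative to the fluid, the function $V$ of CCGNU, is
\begin{equation}
 V=\frac{\zeta+1}{\zeta-1},\qquad \zeta=\frac{y(2-fX)}{X}.
\end{equation}
The fluid moves outwards relative to their normals exactly when $\zeta<1$.

Class A consists of the orbits that tend to an equilibrium point M of the
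spatially self-similar state space. In the variables of GNU this point is
$\bar Q_0=v=\pm1$, $\bar Q_+=0$, $\bar C_1=1$, and
$g(\xi,\xi)/r^2=(1-\bar Q_0^2)/\bar C_1^2$. Along such an orbit
$g(\xi,\xi)/r^2\to0$, $m/r\to0$ and $|V|\to1$. By (\ref{xi}), either $X\to0$ or
$fX\to2$. Time reversal exchanges these cases, and we choose the first. The
relation $v\bar Q_0>0$ then says that the fluid moves outwards relative to the
normals. We may thus characterize \emph{class A} by
\begin{equation}\label{classA}
 X\to0,\qquad \zeta\to0,\qquad m/r\to0 .
\end{equation}

Two formulas of CCGNU provide checks on our equations. We shall find
$\zeta\sim\text{const}\cdot x^{2a-1}$ in class A, and $2a-1$ is their limiting
value of $-\dot V/V$. If instead $\zeta$ approaches a positive equilibrium value as
$x\to0$, then (\ref{R1}) requires
$\sum_\pm a_\pm\kappa_\pm\zeta/(1+\kappa_\pm\zeta)=2a-1$. This is
\[
 (1-\alpha)V^2-2\alpha(1+\alpha)|V|-\alpha(3\alpha+1)=0,
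\]
whose positive root is their limiting velocity $V_*$ for class B.

\section{Solutions and their physical interpretation}\label{sec:sol}

\subsection{Absence of radiation for $\alpha\le\frac15$}

\begin{theorem}\label{th:soft}
Let $0<\alpha\le\frac15$. For any entropy solution on
$[u_0,u_1]\times[r_0,\infty)$ with $m$ bounded, the Bondi mass exists and is
constant on $[u_0,u_1]$.
\end{theorem}

\begin{proof}
Until the last step $\alpha\in(0,1)$ is arbitrary.

\emph{Step 1: bounds on the metric.} Increase $r_0$ so that
$\frac12\le f\le\frac32$. By (\ref{E2}),
\begin{equation}\label{mrP}
 m_r\ge2\pi(1-\alpha)P\ge0,
\end{equation}
so $M(u)$ exists. Equations (\ref{E1}) and (\ref{E2}) give
$0\le\beta_r\le2m_r/(rf)\le4m_r/r_0$, so $\beta$ is bounded. Hence there are
positive constants $K$ and $\nu$ with $Q\le K$ and $\frac12e^\beta f\le\nu$. It
follows that
\begin{equation}\label{qG}
 q+\nu\eta\ge G/C,\qquad\text{where }G=r^\sigma Fe^\phi .
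\end{equation}
Equations (\ref{E2}) and (\ref{E3}) also give $m_u\le\nu m_r$. Thus $m$ is
non-increasing along the lines on which $\rho=r+\nu(u-u_0)$ is constant, and $M$
is non-increasing.

Suppose that $M(u_1)<M(u_0)$, and choose $M(u_1)<m_1<m_2<M(u_0)$. For large $L$
put
\[
 \mathcal R_L=[u_0,u_1]\times[L,\tfrac32L],\qquad
 \mathcal A_L=\mathcal R_L\cap\{m\le m_1\}.
\]

\emph{Step 2: an upper bound on the entropy flux.} Let $\chi$ be smooth and
non-increasing, equal to 1 on $(-\infty,m_1]$ and to 0 on $[m_2,\infty)$. We test
(\ref{entropy}) with the Lipschitz function
\[
 \Phi=e^{-Ku}\chi(m)\,\vartheta_1(r)\,\vartheta_2(\rho)\,\vartheta_3(u).
\]
The cut-offs are piecewise linear. The first rises from 0 to 1 on $[r_0,r_0+1]$,
and the second falls from 1 to 0 on $[L,2L]$. The third vanishes at $u_0$ and
$u_1$ and equals 1 on $[u_0+\epsilon,u_1-\epsilon]$. We obtain
\[
 0\le\iint(\eta\Phi_u+q\Phi_r+K\eta\Phi)\,du\,dr .
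\]
The derivative of $e^{-Ku}$ cancels the last term. The derivative of $\chi(m)$
contributes a non-positive amount by (\ref{faster}), as does that of
$\vartheta_3$ near $u_1$. The term containing $\vartheta_1'$ is bounded
independently of $L$ and $\epsilon$.

To bound the term from $\vartheta_3'$ near $u_0$, choose $r_1$ with
$m(u_0,r_1)>m_2$. By continuity and (\ref{mrP}), $\chi(m)=0$ for $r\ge r_1$ and
$u$ close to $u_0$. This term therefore involves only a fixed compact set, and it
too is bounded independently of $L$ and $\epsilon$.

The remaining term comes from $\vartheta_2'$, and contains the factor
$-(q+\nu\eta)/L$ on the band $L<\rho<2L$. For large $L$ this band contains the
interior of $\mathcal R_L$. Letting $\epsilon\to0$ and using (\ref{qG}), we find
\begin{equation}\label{up}
 \iint_{\mathcal A_L}G\le CL .
\end{equation}

\emph{Step 3: a lower bound on the density.} For $r\ge r_1$, the function
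$\min(m,m_1)$ decreases by at least $m_1-M(u_1)>0$ as $u$ goes from $u_0$ to
$u_1$. Since $-m_u\le CP/y$, we have
\begin{equation}\label{low}
 \iint_{\mathcal A_L}P/y\ge L/C .
\end{equation}
Define
\[
 \delta=\frac{(1-b)(1-\alpha)(b-\alpha)}{2(1+\alpha)(\alpha-b^2)}>0 .
\]
From (\ref{exps}) one finds $k+1=2(\lambda+\delta)$ and
$\sigma+2a\delta=2\lambda$. These identities say that
\[
 (P/y)^{\lambda+\delta}=G\,(r^{2a}P)^\delta .
\]
Since $\lambda>1$, H\"older's inequality gives
\[
 \Big(\iint_{\mathcal A_L}P/y\Big)^{\lambda+\delta}\le
 \Big(\iint_{\mathcal A_L}G\Big)
 \Big(\iint_{\mathcal A_L}r^{2a}P\Big)^\delta|\mathcal A_L|^{\lambda-1}.
\]
Using (\ref{up}), (\ref{low}) and $|\mathcal A_L|\le CL$, we conclude that
\begin{equation}\label{key}
 \iint_{\mathcal R_L}r^2\mu\,du\,dr\ge L^{1-2a}/C
 \qquad\text{for all large }L .
\end{equation}

\emph{Step 4.} By (\ref{mrP}) and the boundedness of $m$, the integral of
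$r^2\mu$ over the whole slab is finite. The rectangles with $L=2^j$ are disjoint,
so $\sum_j2^{j(1-2a)}<\infty$. This requires $2a>1$, that is, $\alpha>\frac15$.
For $\alpha\le\frac15$ we must therefore have $M(u_1)=M(u_0)$.
\end{proof}

Estimate (\ref{key}) holds for every $\alpha$. It says that the density of a
radiating fluid cannot, on average, decay faster than $r^{-2-2a}$. For
$\alpha\le\frac15$ this would put infinite mass on the outgoing cones. For
$\alpha>\frac15$ the rate is attained by the solutions to which we now turn.

\subsection{The radiating solutions for $\alpha>\frac15$}\label{sec:rad}

Consider the wedge
\[
 \mathcal W(x_0)=\{u<0,\ r\ge|u|/x_0\},
\]
which corresponds to $\tau\in\mathbb R$ and $0<s\le s_0$. It is bounded by the
surface $x=x_0$, by null infinity and by the cone $u=0$. We call a solution on it
\emph{regular} if $\sup fX<2$, and if $Z$ and each of its $\tau$-derivatives are
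bounded and continuous on $[0,s_0]\times\mathbb R$. Its \emph{scattering data} are
$Z_\infty(\tau)=Z(0,\tau)$.

Data on a surface of constant $s$ are \emph{admissible} if they satisfy
(\ref{con}) and they and each of their derivatives are bounded. We write
$\|\cdot\|_j$ for the norm of $C^j(\mathbb R)$ in the variable $\tau$. These norms
are scale invariant.

\begin{theorem}\label{th:wedge}
Let $\frac15<\alpha<1$.

(i) Any admissible data at $s=0$ are the scattering data of a regular solution on
some wedge. On a given wedge this solution is unique.

(ii) Let $\bar Z$ be regular on $\mathcal W(x_0)$, and let $j\ge1$. There are
$\epsilon,C>0$ with the following property. Give admissible data on $x=x_0$, or on
$x=0$, whose distance $\Delta$ from those of $\bar Z$ in the norm $\|\cdot\|_j$ is
at most $\epsilon$. Then they determine a unique regular solution on the whole of
$\mathcal W(x_0)$, and
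\[
 \sup_{0\le s\le s_0}\|Z(s,\cdot)-\bar Z(s,\cdot)\|_j\le C\Delta .
\]
\end{theorem}

\begin{proof}
Write (\ref{R1})--(\ref{R3}) as
$\partial_sZ_i+v_i(s,Z)\partial_\tau Z_i=g_i(s,Z)$, with $v_i=0$ for $\hm$ and
$\beta$. Where $fX\le2$ we have $\zeta\ge0$, so the denominators in (\ref{vzeta})
are at least 1. We apply Lemma \ref{lem:hyp} of appendix \ref{app:hyp}.

For (i), put $E=Z-Z_\infty(\tau)$. Then
\begin{equation}\label{Eeq}
 \partial_sE_i+v_i\partial_\tau E_i=g_i-v_i\partial_\tau Z_{\infty,i},
 \qquad E(0,\cdot)=0 .
\end{equation}
For $|E|\le1$ and small $s_0$ we have $fX<1$, and the coefficients satisfy the
hypotheses of the lemma uniformly in $s_0$. The integral of the source at $E=0$ is
$O(s_0)$, so the lemma applies when $s_0$ is small.

For (ii), put $E=Z-\bar Z$, restricted to a ball so small that $fX$ stays below a
constant less than 2. The source in the equation for $E_i$ is
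\[
 g_i(s,\bar Z+E)-g_i(s,\bar Z)
 -[v_i(s,\bar Z+E)-v_i(s,\bar Z)]\,\partial_\tau\bar Z_i .
\]
It vanishes at $E=0$, so the lemma applies on all of $[0,s_0]$, starting from
either end.

In both cases the constraint propagates, and we obtain a solution of the full
Einstein--Euler system (appendix \ref{app:reg}). It is smooth for $s>0$, because
the coefficients are smooth there.
\end{proof}

Thus the Cauchy data on $x=x_0$ that lead to regular solutions form an open set
among admissible data, in the $C^1$ topology. The map from them to the scattering
data is a homeomorphism onto an open set of admissible data at $s=0$.

The function $\beta_\infty$ only records how the cones are labelled. If we take
$\beta_\infty=0$, the scattering data are equivalent to the two functions
\begin{equation}
 M(u)=|u|\,\hm_\infty,\qquad
 \gamma(u)=\lim_{r\to\infty}r^{-a}e^\phi=|u|^{-a}Y_\infty^{-1/2},
\end{equation}
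since the constraint reduces to
\begin{equation}\label{loss}
 -M'(u)=\pi(1+\alpha)D_\infty/Y_\infty .
\end{equation}
They are free, except that $M(0^-)=0$ and that $\ln(-M')$ and $\ln(|u|^a\gamma)$
must be bounded along with each $\tau$-derivative. In particular, take any smooth
$M>0$ and $\gamma>0$ with $M'<0$ on a compact interval of negative $u$. They can
be extended to admissible data, so they are realized by a solution.

Since $\partial_sZ$ is bounded, $Z=Z_\infty+O(x^{2a-1})$, and (\ref{R3}) improves
this for $\beta$. Hence
\begin{gather}
 m=M(u)+O(|u|x^{2a-1}),\qquad \beta=O(x^{4a}),\qquad
 e^\phi=\gamma r^a\,[1+O(x^{2a-1})],\label{asym1}\\
 \mu=\frac{-M'(u)}{\pi(1+\alpha)\gamma^2r^{2+2a}}\,[1+O(x^{2a-1})].\label{asym2}
\end{gather}
It follows that $4\pi r^2T_{uu}\to-M'(u)$. At large $r$ the spacetime approaches
the outgoing Vaidya metric with mass $M(u)$, and the fluid behaves as null dust.
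Along a flow line $d\tau/ds=2e^{-\beta}Y/(1+\zeta)$ is bounded. Every fluid
element in the wedge therefore reaches null infinity at a finite $u<0$.

The behaviour at $u=0$ is also common to all regular solutions. Along lines of
constant $x$, the density $\mu=x^{2a}D/r^2$ diverges as $u\to0$. The outgoing
cones from these points reach null infinity, so arbitrarily large curvature is
seen there within a bounded interval of $u$. Meanwhile $M(u)$ tends to zero and
remains between two positive multiples of $|u|$.

The metric can be continued across this cone. Relabel the cones by
$\tilde u=-\int_u^0e^{\beta_\infty}du'$, which is comparable to $u$. This replaces
$\beta$ by $\tilde\beta=\beta-\beta_\infty$. By (\ref{R3}), $\tilde\beta$,
$\partial_\tau\tilde\beta$ and $x\partial_x\tilde\beta$ are $O(x^{4a})$, and
$4a>2$. Also $m=O(|u|)$, and $m_u$ and $m_r$ are bounded. Setting $m=\tilde\beta=0$ for
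$\tilde u\ge0$ therefore gives an extension by flat space that is locally
Lipschitz for $r>0$. In this extension the cone $u=0$ is the Cauchy horizon of a
naked singularity, and all the mass has been radiated by the time it is reached.
The picture of \cite{CG} thus persists without self-similarity.

\subsection{The asymptotically Minkowski solutions}

\begin{theorem}\label{th:A}
Let $\frac15<\alpha<1$.

(i) Near their asymptotically Minkowski end, the class A solutions are exactly
the regular solutions that are independent of $\tau$. With $\beta_\infty=0$ their
scattering data are
\[
 M(u)=M_*|u|,\qquad\gamma(u)=\gamma_*|u|^{-a},
\]
and each pair $M_*,\gamma_*>0$ corresponds to exactly one of them.

(ii) Each is nonlinearly stable in the sense of Theorem \ref{th:wedge}(ii), on any
wedge on which it is regular.

(iii) A regular solution with $\beta_\infty=0$ converges to a class A solution as
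$\tau\to-\infty$, uniformly in $s$, if and only if $M'(u)$ and $|u|^a\gamma(u)$
converge as $u\to0$. Arbitrarily close to each class A solution there are
discretely self-similar regular solutions, of any period, that do not converge.
\end{theorem}

\begin{proof}
(i) Constant scattering data give a $\tau$-independent solution, by uniqueness and
translation invariance. It satisfies (\ref{classA}), with
$\zeta\sim2Y_\infty x^{2a-1}$ when $\beta_\infty=0$.

Conversely, take a self-similar solution satisfying (\ref{classA}). The spacelike
vector $\xi$ is transverse to the outgoing cones and permutes them. We can
therefore label them so that $\xi$ has the form (\ref{xi}), and $Z$ then depends
only on $x$. The relation $\xi(m)=m$ reads
\[
 \frac mr=(1-\tfrac12fX)\,m_r+\pi XP\,[(1+\alpha)y^{-1}+(1-\alpha)f].
\]
Both terms on the right are positive near the end of the orbit, so $m_r\to0$. By
(\ref{E2}), $P\to0$ and $Py\to0$. By (\ref{E1}), $x\partial_x\beta\to0$. Thus
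$d\ln X/d\ln x\to1$, and the end of the orbit is at $x=0$.

The functions $S_\pm$ are bounded, and
\[
 x^{2a-1}v_\pm=\frac{2\kappa_\pm\zeta}{(2-fX)(1+\kappa_\pm\zeta)}=O(\zeta).
\]
Equation (\ref{R1}) therefore gives $x\partial_xw_\pm=O(\zeta)$. Since
$\ln Y=-w_+-w_-$, we obtain
\[
 x\partial_x\ln\frac{\zeta}{2-fX}
 =2a-1-x\partial_x(w_++w_-+\beta)\longrightarrow2a-1>0 .
\]
Hence $\zeta$ decays at least as a positive power of $x$, and $w_\pm$ converge. So
$D$ and $Y$ have positive limits, and (\ref{R2}) and (\ref{R3}) show that $\hm$ and
$\beta$ converge. The solution is regular on a small wedge. Rescaling $u$ by a
constant makes $\beta_\infty=0$, and (\ref{loss}) then gives $M_*>0$.

(ii) This follows from (i) and Theorem \ref{th:wedge}(ii).

(iii) Convergence of the solution implies convergence of the data at $s=0$, and
hence of $M'$ and $|u|^a\gamma$. Conversely, suppose that these two functions
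converge. Since $M(0^-)=0$, so does $M/|u|$, and thus $Z_\infty(\tau)$ has a limit
as $\tau\to-\infty$.

Take any sequence $\tau_n\to-\infty$. By the equations and the Arzel\`a--Ascoli
theorem, a subsequence of the translates $Z(s,\tau+\tau_n)$ converges locally
uniformly, with all $\tau$-derivatives. The limit is a regular solution whose
scattering data are that constant limit. By uniqueness it is a class A solution,
the same for every sequence. This proves convergence.

Finally, add a small non-constant periodic function of $\tau$ to
$\ln(|u|^a\gamma)$, keeping $M=M_*|u|$ and determining $D_\infty$ from
(\ref{loss}). Theorem \ref{th:wedge}(ii) gives a nearby solution on the same
wedge. It is periodic in $\tau$ by uniqueness, and it does not converge.
\end{proof}

The two parameters of class A are therefore the luminosity and the amplitude of
the Lorentz factor at infinity. In a general solution they become two functions of
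retarded time, and the exterior dynamics does not drive them to constants. Any
attraction towards a class A critical solution must originate in the central
region, outside the wedge.

\subsection{Isolated systems}

Regular solutions on a wedge have $M\to\infty$ as $u\to-\infty$. The same equations
also give radiating solutions of finite mass with a regular centre.

\begin{theorem}\label{th:cauchy}
Let $\frac15<\alpha<1$ and $0<M_1<M_0$. There are smooth, spherically symmetric,
asymptotically flat Einstein--Euler data on $\mathbb R^3$, with $\mu>0$, $2m<r$ for $r>0$ and
ADM mass $M_0$, whose maximal development has the following property. It contains
outgoing cones $-\infty<u\le-d$, each extending to $r=\infty$, on which the Bondi
mass decreases strictly from $M_0$ to $M_1$.
\end{theorem}

\begin{proof}
Put $u_*=100M_0$ and $M(u)=M_0|u|/(u_*+|u|)$, and choose $d$ with $M(-d)=M_1$.
Prescribe at $s=0$
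\[
 \beta_\infty=0,\qquad \hm_\infty=\frac{M_0}{u_*+|u|},\qquad Y_\infty=\epsilon,
 \qquad D_\infty=\frac{\epsilon M_0u_*}{\pi(1+\alpha)(u_*+|u|)^2}.
\]
These data satisfy (\ref{loss}). The functions $w_\pm$ are unbounded, but their
derivatives are bounded uniformly in $\epsilon$, and the coefficients depend on
them only through $Y$ and $D$.

Consider (\ref{Eeq}) for $x\le\frac32$ and $|E|\le\frac1{100}$. In this range
$fX<1.6$. Each speed and source contains a factor $Y$ or $D$, so it is
$O(\epsilon)$ together with each derivative in $(\tau,E)$. For small $\epsilon$,
Lemma \ref{lem:hyp} gives a solution on $\mathcal W(\frac32)$ with
$E=O(\epsilon)$ and each $\tau$-derivative of $E$ bounded. In particular
$0.96\le f\le1.01$.

Let $\Sigma$ be the spacelike surface $du/dr=-e^{-\beta}/f$, $r\ge d$, starting at
$u=-d$, $r=d$. It is orthogonal to the lines of constant $r$. Its slope lies
between $-1.1$ and $-0.9$, so $0.9\le x\le1.1$ on it. On $\Sigma$ the function
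$\phi$ is bounded and $\mu=O(r^{-4})$. By (\ref{R2}),
$m=M(u)+O(|u|D_\infty)=M_0+O(r^{-1})$.

The induced metric is $dr^2/f+r^2d\Omega^2$. The angular part of the second
fundamental form vanishes, and the momentum constraint gives its radial part
algebraically, as a quantity of order $r\mu=O(r^{-3})$. Each $r$-derivative along
$\Sigma$ gains a factor $r^{-1}$. Thus $\Sigma$ is asymptotically flat with ADM
mass $M_0$.

For small $\epsilon$ we have $0<2m<r$ at $r=d$. Extend $m$ smoothly to $[0,d]$,
with $m'>0$ and $2m<r$ for $r>0$, and with $m\propto r^3$ near the centre. Extend the
fluid velocity $V_R$ relative to $\Sigma$ smoothly, with $|V_R|<1$ and $V_R=0$ near
the centre. Keep the angular part of the second fundamental form zero. The
Hamiltonian constraint
\[
 m'=4\pi r^2\mu\,\frac{1+\alpha V_R^2}{1-V_R^2}
\]
then defines $\mu>0$, and the momentum constraint defines the radial part. This
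gives smooth data on $\mathbb R^3$.

Finally, consider the region $u\le-d$ to the future of $\Sigma$. In it
$r\ge|u|/1.1$. Along a past-directed causal curve $|u|$ is non-decreasing and
$dr\le\frac12e^\beta f\,d|u|\le0.55\,d|u|$. Such a curve is therefore confined to a
compact set until it meets $\Sigma$, which it must do. The region lies in the
domain of dependence of $\Sigma$, and so belongs to the maximal development.
\end{proof}

\section{Equation-of-state dependent features}\label{sec:eos}

The following features hold without self-similarity.

\begin{itemize}
\item $0<\alpha\le\frac15$: No entropy solution with bounded mass loses energy
through null infinity. This includes the borderline value $\alpha=\frac15$.

\item $\alpha>\frac15$: Radiation occurs for an open set of data, and an isolated
system can radiate any fraction of its mass less than 1. The Weyl scalar
$\Psi_2=-m/r^3+\frac{4\pi}3\mu$ of a regular solution satisfies
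$r^3\Psi_2\to-M(u)$, by (\ref{asym1}) and (\ref{asym2}).

\item $\alpha\gtrsim0.28$: The critical solution belongs to class A, according to
the numerical work in \cite{letter}. Granting this, Theorem \ref{th:A} gives the
stability of its exterior. None of our proofs uses this identification.

\item $\alpha=\frac13$: In a regular solution, proper time along a flow line
behaves as $\int r^{-a}dr$. The fluid reaches null infinity after infinite proper
time for $\frac15<\alpha\le\frac13$, and after finite proper time for
$\alpha>\frac13$.
\end{itemize}

\section{Concluding remarks}\label{sec:conc}

The bifurcation found by CCGNU at $\alpha=\frac15$ is a property of the full
spherically symmetric system. By Theorems \ref{th:soft} and \ref{th:cauchy}, it
separates the perfect fluids that can radiate to null infinity from those that
cannot. Class A is the scale-invariant part of an open, infinite-dimensional
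family of radiating solutions.

Our stability statement concerns smooth spherically symmetric perturbations in the
exterior wedge. It says nothing about the sonic point or the centre, and is
consistent with the growing mode of the critical solution. Theorem \ref{th:soft}
applies to any entropy solution on a slab, but does not assert that one exists for
given data. It remains to determine whether, for $\alpha>\frac15$, general
radiating solutions with shocks approach the form (\ref{asym1}), (\ref{asym2}).
Non-spherical perturbations also remain to be treated; for the naked singularities
of \cite{GHJ}, gravitational perturbations of limited regularity are known to
cause an instability \cite{LLZ}.

\appendix

\section{Equations}\label{app}

\subsection{Bondi equations}\label{app:bondi}

For the metric of section \ref{sec:geo}, three of Einstein's equations are
\[
 \beta_r=4\pi rT_{rr},\qquad m_r=-4\pi r^2T^u{}_u,\qquad m_u=4\pi r^2T^r{}_u .
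\]
Inserting $U^u=e^{-\phi-\beta}$, $U^r=\frac12(e^\phi-fe^{-\phi})$,
$U_r=-e^{-\phi}$ and $U_u=-\frac12e^\beta(e^\phi+fe^{-\phi})$ gives
(\ref{E1})--(\ref{E3}).

On the $(u,r)$ surface define a one-form $\omega$ by $\nabla\ell=\omega\otimes\ell$.
Then $\nabla n=-\omega\otimes n$, and
\[
 \omega(\ell)=\beta_r,\qquad
 \omega(n)=\tfrac12(f_r+f\beta_r)=\frac m{r^2}-2\pi(1-\alpha)r\mu .
\]
Only (\ref{E1}) and (\ref{E2}) have been used here. For any constant $b$,
\begin{equation}\label{omega}
 \omega(U+bN)=e^{-\phi}\left[(1-b)\frac m{r^2}+4\pi(\alpha+b)r\mu\right].
\end{equation}
We have $\nabla U=(d\phi+\omega)\otimes N$ and $\nabla N=(d\phi+\omega)\otimes U$.
With $h=(1+\alpha)^{-1}\ln\mu$, the Euler equations are therefore
\begin{equation}\label{euler}
 Uh+N\phi+\omega(N)+\frac{2U(r)}r=0,\qquad \alpha Nh+U\phi+\omega(U)=0 .
\end{equation}

\subsection{The entropy inequality}\label{app:entropy}

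Put $l=(1+\alpha)\lambda$, so that $F=e^{k\phi+lh}$. The constants (\ref{exps})
satisfy
\[
 l=1+bk,\qquad bl=\alpha(k+b),\qquad \sigma(1+b)=2l .
\]
Let $J=F(U+bN)$, and let div denote the divergence on the $(u,r)$ surface. The
first two identities and (\ref{euler}) give
\begin{align*}
 F^{-1}\operatorname{div}J
 &=l(Uh+N\phi)+(k+b)(U\phi+\alpha Nh)+\omega(N)+b\,\omega(U)\\
 &=-2l\,U(r)/r-k\,\omega(U+bN).
\end{align*}
When we include the weight $r^\sigma$, the third identity cancels the terms
proportional to $e^\phi/r$, leaving
\[
 \operatorname{div}(r^\sigma J)=r^\sigma F\,
 [\sigma bfe^{-\phi}/r-k\,\omega(U+bN)].
\]
The area element is $e^\beta du\,dr$. Together with (\ref{omega}), this is
(\ref{entropy}) with equality.

\begin{lemma}
Consider a solution with $\mu>0$ and locally Lipschitz metric. Suppose that its
fluid variables are locally bounded, and are $C^1$ apart from isolated points and
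locally finitely many shocks, on which they have one-sided limits. If the shocks
satisfy the Rankine--Hugoniot and Lax conditions, then (\ref{entropy}) holds for
every $b\in(\alpha,c)$.
\end{lemma}

\begin{proof}
We follow the argument of Lax \cite{Lax}. Isolated points do not contribute to the
divergence of a bounded current, so only the sign on a shock is needed. Freeze
the metric at a point of the shock. Regard $n$ as the time direction and $\ell$ as
the space direction, and take components in this basis. The conserved densities
are
\[
 \Xi=T^{nn}=(1+\alpha)\mu y,\qquad \Pi=T^{n\ell}=\tfrac12(1-\alpha)\mu .
\]
Their fluxes are $\Pi$ and $T^{\ell\ell}=\kappa_0\Pi^2/\Xi$, where
$\kappa_0=(1+\alpha)^2/(1-\alpha)^2$.

The computation above shows that $(J^n,J^\ell)$ is an entropy pair for this
system. Moreover $J^n$ is a positive multiple of $\Xi^{-\theta}\Pi^{\lambda+\theta}$,
with $\theta=(k-1)/2>0$. The determinant of its Hessian has the sign of
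$\theta(\lambda+\theta)(\lambda-1)>0$, and its diagonal entries are positive. Thus
$J^n$ is convex.

Let $H_0=(\Xi_0,\Pi_0)$ be the state on the inner side, and put
$\varrho=\Pi_0/\Xi_0$. If the shock has tangent $n+\varsigma\ell$, the jump
conditions give the outer state $H(\varsigma)=(\Xi,\Pi)$ as
\[
 \Xi=\Xi_0\frac{\kappa_0(\varsigma-\varrho)^2}{(\kappa_0-1)\varsigma^2},\qquad
 \Pi=\Xi_0\frac{(\varsigma-\varrho)(\varsigma-\kappa_0\varrho)}
 {(\kappa_0-1)\varsigma}.
\]
Both are positive exactly on the intervals $(0,\varrho)$ and
$(\kappa_0\varrho,\infty)$. Each interval contains one characteristic speed of
$H_0$, that is, one root of
$\varsigma^2-2\kappa_0\varrho\varsigma+\kappa_0\varrho^2=0$. At this root
$H=H_0$. The Lax condition requires $\varsigma$ to lie below the root in its
interval.

Write $[\,\cdot\,]$ for the outer value minus the inner value. Differentiating the
jump conditions gives
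\[
 \frac d{d\varsigma}\big([J^\ell]-\varsigma[J^n]\big)
 =J^n(H_0)-J^n(H)-\nabla J^n(H)\cdot(H_0-H)\ge0,
\]
by convexity. The quantity $[J^\ell]-\varsigma[J^n]$ vanishes at the root, so it is
non-positive on an admissible shock. This is the required sign.
\end{proof}

\subsection{Regularized equations}\label{app:reg}

The sound rays are tangent to $L_\pm=U\pm cN$. Equations (\ref{euler}) are
equivalent to
\[
 L_\pm(\phi\pm ch)=-\omega(L_\pm)\mp2c\,U(r)/r .
\]
Define $W_\pm=\phi\pm ch\pm\frac{2c}{1\pm c}\ln r$. The logarithm cancels the terms
proportional to $e^\phi/r$. Using (\ref{omega}) and
$L_\pm u=(1\mp c)e^{-\phi-\beta}$, we find along the rays
\[
 \frac{dW_\pm}{du}=\frac{e^\beta S_\pm}r,\qquad
 \frac{dr}{du}=\frac{e^\beta(1-\kappa_\pm fy)}{2\kappa_\pm y}.
\]
The definitions (\ref{vars}) give $w_\pm=W_\pm+a_\pm\tau$. Hence, along the rays,
\[
 \frac{dw_\pm}{d\tau}=a_\pm-XS_\pm,\qquad
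 \frac{d\ln x}{d\tau}=\frac{X(1+\kappa_\pm\zeta)}{2\kappa_\pm y},\qquad
 \frac{d\tau}{ds}=v_\pm ,
\]
which is (\ref{R1}). The same formula with $\kappa_\pm$ replaced by 1 describes the
flow lines.

At fixed $u$ we have $\partial_s=-x^{1-2a}r\partial_r$, so (\ref{E2}) and
(\ref{E1}) become (\ref{R2}) and (\ref{R3}). Finally,
$m_u=-(\hm+\partial_\tau\hm+x^{2a-1}\partial_s\hm)$ turns (\ref{E3}) into
(\ref{con}).

Conversely, a solution of (\ref{R1})--(\ref{R3}) satisfies (\ref{E1}), (\ref{E2})
and the Euler equations. The equation $\nabla_\nu T^\nu{}_u=0$ reads
\[
 \partial_u(e^\beta r^2T^u{}_u)+\partial_r(e^\beta r^2T^r{}_u)
 =e^\beta r^2(\beta_uT^u{}_u+T_{rr}m_u/r).
\]
By (\ref{E1}) and (\ref{E2}) this is
\[
 \partial_r\big[e^\beta(m_u-4\pi r^2T^r{}_u)\big]=0 .
\]
Up to sign, $m_u-4\pi r^2T^r{}_u$ is the difference between the two sides of
(\ref{con}), which is continuous at $s=0$. The constraint therefore propagates from
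any value of $s\ge0$. The angular Einstein equation then follows from the
contracted Bianchi identity.

\subsection{Existence and stability estimates}\label{app:hyp}

The following is a form of the classical method of characteristics \cite{Douglis}.
We include the proof because our coefficients need not be differentiable in $s$ at
$s=0$.

\begin{lemma}\label{lem:hyp}
Let $I$ be a compact interval with an endpoint $s_*$, and consider
\[
 \partial_sE_i+v_i(s,\tau,E)\,\partial_\tau E_i=g_i(s,\tau,E),\qquad
 E(s_*,\cdot)=E_* .
\]
Suppose that $v$, $g$ and each of their derivatives in $(\tau,E)$ are continuous
and bounded for $s\in I$, $\tau\in\mathbb R$ and $|E|\le\epsilon_0$. Suppose also
that $E_*$ and each of its derivatives are bounded. For every $j\ge1$ there are
$\epsilon_j,C_j>0$ with the following property. If
\[
 \Delta=\|E_*\|_j+\int_I\|g(s,\cdot,0)\|_j\,ds\le\epsilon_j,
\]
then there is a unique solution on $I\times\mathbb R$ with each $\tau$-derivative
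bounded and continuous, and $\sup_I\|E\|_j\le C_j\Delta$. The constants depend only
on $j$, $\epsilon_0$, the bounds on the coefficients and an upper bound for $|I|$.
\end{lemma}

\begin{proof}
Start from $E^0=0$, and solve successively the linear transport equations
\[
 \partial_sE_i^{n+1}+v_i(s,\tau,E^n)\,\partial_\tau E_i^{n+1}=g_i(s,\tau,E^n)
\]
with data $E_*$. Suppose that $\|E^n\|_j\le\epsilon_0$ on $I$. Differentiating up
to $j$ times in $\tau$ and integrating along characteristics gives
\[
 \|E^{n+1}(s)\|_j\le\Delta
 +C\left|\int_{s_*}^s(\|E^{n+1}\|_j+\|E^n\|_j)\,ds'\right| .
\]
Let $B_n=\sup_Ie^{-4C|s-s_*|}\|E^n(s)\|_j$. Then
$B_{n+1}\le\Delta+\frac14(B_{n+1}+B_n)$, so $B_n\le2\Delta$ for all $n$. The
induction closes provided that $2\epsilon_je^{4C|I|}\le\epsilon_0$.

Since $\partial_\tau E^n$ is uniformly bounded, the differences satisfy
\[
 \|E^{n+1}-E^n\|_0\le C\left|\int_{s_*}^s\|E^n-E^{n-1}\|_0\,ds'\right| .
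\]
The iterates therefore converge uniformly. The same estimate and Gronwall's
inequality give uniqueness, among all solutions with bounded $\tau$-derivative on
whose ranges the coefficients have bounded $E$-derivatives.

For each order greater than $j$, the differentiated equation is linear in the
derivatives of that order of $E^{n+1}$ and $E^n$. Its coefficients are controlled
by lower derivatives. The weighted argument above, with a larger weight, bounds
these derivatives uniformly in $n$, one order at a time. By interpolation all
$\tau$-derivatives converge, and the limit is the required solution.
\end{proof}

\end{document}
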